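\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Homomorphisms of ortho-Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $K$ be complex Hilbert spaces. Two closed subspaces are ortho-adjacent if their projections commute and differ by an operator of rank $2$. Suppose that $\dim H\ge 5$ and $2\le k\le \dim H-2$. Let $f$ be any map from the $k$-dimensional subspaces of $H$ to the closed subspaces of $K$ which sends ortho-adjacent pairs to ortho-adjacent pairs. We prove that either the image of $f$ lies in a star or a top, or $f$ is obtained from a linear or conjugate-linear isometry by adding a fixed subspace and, possibly, taking orthogonal complements. The same is true for connected components formed by subspaces of infinite dimension. For $\dim H=2k=4$ we determine all endomorphisms of the ortho-Grassmann graph, and so prove a conjecture of Pankov, Petelczyc and \.Zynel.
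\end{abstract}

\maketitle

\section{Introduction}

By Chow's theorem \cite{Chow}, the adjacency relation on a Grassmannian determines the underlying projective geometry up to duality. In a complex Hilbert space $H$, one can also recover the orthogonality by keeping only those adjacent pairs whose projections commute, that is, represent simultaneously measurable observables. Such pairs are called {\it ortho-adjacent}. They are the edges of the {\it ortho-Grassmann graph} $\Gamma^\perp_k(H)$ on the $k$-dimensional subspaces of $H$.

Pankov, Petelczyc and \.Zynel \cite{PPZ} proved that the automorphisms of this graph come from unitary and anti-unitary operators and the orthocomplementation, unless $\dim H=2k=4$. For $k=1$ this is Uhlhorn's theorem \cite{Uhlhorn}, and earlier results for spaces with a form are due to Havlicek \cite{H} and to Pra\.zmowski and \.Zynel \cite{PZ}. Pankov and Tyc \cite{PT} treated subspaces of infinite dimension and codimension. For $\dim H=2k=4$ a description of the automorphisms was conjectured in \cite[Example 1]{PPZ}, and the problem is recorded as open in \cite{PT}.

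These theorems concern bijections preserving the relation in both directions. For arbitrary maps, Pankov and Vetterlein \cite{PV} showed that every endomorphism of $\Gamma^\perp_1(H)$ is an automorphism if $3\le\dim H<\infty$; see also \v{S}emrl \cite{SemrlWig}. For $\dim H>2k>2$ they proved that an endomorphism of $\Gamma^\perp_k(H)$ is induced by an isometry, provided that it also preserves orthogonality.

We consider all homomorphisms between ortho-Grassmann graphs. They need not be injective, surjective or continuous, and the dimensions of the spaces and subspaces on the two sides are unrelated and may be infinite. Our main result (Theorem \ref{main}) says that, from $\dim H=5$ on, a homomorphism comes from an isometry unless its whole image is a clique of the ordinary Grassmann graph. This alternative occurs, even for embeddings, and the bound $\dim H\ge5$ is sharp. For $\dim H=2k=4$ we prove the conjecture from \cite{PPZ} without assuming bijectivity, and describe the injective homomorphisms into any ortho-Grassmann graph (Theorem \ref{four}).

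The proof in \cite{PPZ} counts geodesics of length two, and these numbers are not preserved by homomorphisms. Instead, we follow what happens to the two types of triangles. This leads to a map of $1$-dimensional subspaces, to which we apply Gleason's theorem, as in \cite{PV,SemrlWig}. In dimension $4$ we use the Klein correspondence.

\section{Main results}

Let $H$ and $K$ be complex Hilbert spaces. We write $P_X$ for the projection onto a closed subspace $X$ and $\G_k(H)$ for the set of $k$-dimensional subspaces of $H$. Elements of $\G_1(H)$ are called {\it rays}. The symbol $\oplus$ denotes an orthogonal sum, and $B\ominus A=B\cap A^\perp$ for $A\subset B$.

Closed subspaces $X,Y$ are {\it adjacent} if $X\cap Y$ is a hyperplane in each of them. They are {\it ortho-adjacent}, written $X\sim Y$, if in addition $P_X$ and $P_Y$ commute. Equivalently, $X=A\oplus p$ and $Y=A\oplus q$ for orthogonal rays $p,q$. This relation defines a graph $\Gamma^\perp(H)$ on all closed subspaces of $H$, and $X\mapsto X^\perp$ is an automorphism of it. All members of a connected component have the same dimension and codimension, which we call the dimension and codimension of the component. If $\dim H\ge3$, then $\G_k(H)$ is a component; this is the graph $\Gamma^\perp_k(H)$.

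\begin{theorem}[\cite{PPZ}]\label{old}
Let $\dim H\ge3$, $0<k<\dim H$ and $(\dim H,k)\ne(4,2)$. Every automorphism of $\Gamma_k^\perp(H)$ has the form $X\mapsto U(X)$ or, only if $\dim H=2k$, the form $X\mapsto U(X)^\perp$, where $U$ is unitary or anti-unitary.
\end{theorem}

Let $\C$ be a component of $\Gamma^\perp(H)$. A {\it homomorphism} $f:\C\to\Gamma^\perp(K)$ is any map such that $X\sim Y$ implies $f(X)\sim f(Y)$. We call $f$ {\it standard} if there are a linear or conjugate-linear isometry $U:H\to K$ and a closed subspace $S\subset U(H)^\perp$ such that
$$f(X)=S\oplus U(X)\ \text{ for all }X\in\C\qquad\text{or}\qquad f(X)=S\oplus U(X^\perp)\ \text{ for all }X\in\C .$$

The {\it star} of a closed subspace $A$ consists of all $A\oplus p$, where $p$ is a ray in $A^\perp$. The {\it top} of a closed subspace $B$ consists of all $B\ominus p$, where $p$ is a ray in $B$. We call $f$ {\it degenerate} if its image lies in a star or a top. Thus the degenerate homomorphisms are the maps
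$$X\mapsto A\oplus v(X)\qquad\text{and}\qquad X\mapsto B\ominus v(X),$$
where $v$ is an {\it orthogonal representation} of $\C$ in $A^\perp$ or $B$, i.e. a map to the rays of this space sending ortho-adjacent subspaces to orthogonal rays. A component of dimension or codimension $1$ is itself a star or a top, and we leave such components aside.

\begin{theorem}\label{main}
Let $\dim H\ge 5$ and let $\C$ be a component of $\Gamma^\perp(H)$ whose dimension and codimension are at least $2$ and possibly infinite. Then, for every $K$, every homomorphism $f:\C\to\Gamma^\perp(K)$ is either standard or degenerate.
\end{theorem}

Standard maps preserve the rank of $P_X-P_Y$, while this rank is at most $2$ within a star or a top. Hence $f$ is standard if and only if $\rank(P_{f(X)}-P_{f(Y)})>2$ for at least one pair $X,Y$.

\begin{cor}\label{cor}
Let $H$ and $\C$ be as in Theorem \ref{main}.
\begin{enumerate}
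\item If a homomorphism maps $\C$ onto a component of $\Gamma^\perp(K)$ of dimension and codimension at least $2$, then it is $X\mapsto U(X)$ or $X\mapsto U(X)^\perp$ for a unitary or anti-unitary $U:H\to K$.
\item If $\dim H=\infty$ and $2\le k<\infty$, then every endomorphism of $\Gamma^\perp_k(H)$ is induced by a linear or conjugate-linear isometry or has its image in a star.
\item Suppose that $n=\dim H$ and $n'=\dim K$ are finite, $2\le k\le n-2$ and
$$\max\{m,n'-m\}\le\max\{k,n-k\}.$$
Then every homomorphism $\Gamma^\perp_k(H)\to\Gamma^\perp_m(K)$ is standard. In particular, every endomorphism of $\Gamma^\perp_k(H)$ is an automorphism, also for $n=2k$.
\end{enumerate}
\end{cor}

The first statement contains Theorem \ref{old} for $2\le k\le\dim H-2$, as well as the main theorem of \cite{PT}. The stars cannot be removed from the second.

\begin{exmp}\label{plucker}
The Pl\"ucker map $X\mapsto\Lambda^kX$ is an orthogonal representation of $\Gamma^\perp_k(H)$ in the Hilbert space $\Lambda^kH$. If $\dim H=\infty$, we can identify $\Lambda^kH$ with $A^\perp$ for some $A\in\G_{k-1}(H)$. This gives a continuous injective degenerate endomorphism of $\Gamma^\perp_k(H)$.
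\end{exmp}

\begin{exmp}
A degenerate injection can even preserve ortho-adjacency in both directions. Let $H$ be separable and infinite-dimensional, and give $\G_k(H)$ the metric $\|P_X-P_Y\|$. The ortho-adjacent pairs form a closed set disjoint from the diagonal, being defined by $P_XP_Y=P_YP_X$ and $\tr(P_XP_Y)=k-1$. Fix a countable base of the topology. Let $O_1,O_2,\dots$ be those unions of one or two basic sets which contain no ortho-adjacent pair. Then $X\sim Y$ if and only if no $O_j$ contains both $X$ and $Y$. Moreover, the $O_j$ cover $\G_k(H)$ and separate its points. Take $A\in\G_{k-1}(H)$ and orthonormal vectors $e_j\in A^\perp$, and let $v(X)$ be spanned by $\sum_{j:\,X\in O_j}2^{-j}e_j$. The map $X\mapsto A\oplus v(X)$ is as required.
\end{exmp}

For $\dim H=4$ and $X\in\G_2(H)$, the vertices $X$ and $X^\perp$ have the same neighbours, so they can be interchanged independently of all other vertices. The conjecture from \cite{PPZ} is the first statement below in the case of automorphisms.

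\begin{theorem}\label{four}
Let $\dim H=4$.
\begin{enumerate}
\item A transformation $f$ of $\G_2(H)$ is an endomorphism of $\Gamma^\perp_2(H)$ if and only if there is a unitary or anti-unitary operator $U$ such that
$$f(X)\in\{U(X),U(X)^\perp\}\quad\text{for all }X\in\G_2(H).$$
\item Let $f:\Gamma^\perp_2(H)\to\Gamma^\perp(K)$ be a homomorphism with $f(X)\ne f(X^\perp)$ for all $X$. Then either $f$ is degenerate, or there are a linear or conjugate-linear isometry $U:H\to K$ and a closed subspace $S\subset U(H)^\perp$ such that
$$f(X)\in\{S\oplus U(X),\,S\oplus U(X^\perp)\}\quad\text{for all }X\in\G_2(H).$$
\end{enumerate}
\end{theorem}

The condition $f(X)\ne f(X^\perp)$ cannot be dropped. So Theorem \ref{main} fails in dimension $4$, even up to interchanges of $X$ and $X^\perp$.

\begin{exmp}\label{exotic}
Let $\dim H=4$ and $X_0\in\G_2(H)$. The neighbours of $X_0$ form a disjoint union of $4$-cycles (Lemma \ref{link}); colour them properly with the colours $1,2$. Colour the remaining vertices $X\ne X_0$ properly with colours $3,\dots,s$. Finitely many suffice, because $\G_2(H)$ is compact and $\|P_X-P_Y\|=1$ for $X\sim Y$. Let $p_0,\dots,p_s$ be mutually orthogonal rays in $K$. Put $f(X_0)=p_1\oplus p_2$, and $f(X)=p_0\oplus p_c$ if $X$ has colour $c$. This is a homomorphism with finite image. It is not degenerate, since $f(X_0)\perp f(X_0^\perp)$.
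\end{exmp}

\section{Ortho-Grassmann graphs and frames}

In this section, Hilbert spaces may be real or complex.

\subsection{Components and triangles}
The first two lemmas collect familiar facts; compare \cite{PPZ,PT}.

\begin{lemma}\label{conn}
Let $\dim H\ge3$.
\begin{enumerate}
\item Closed subspaces $X,Y$ lie in one component of $\Gamma^\perp(H)$ if and only if $X\cap Y$ has the same finite codimension in $X$ and in $Y$.
\item Let $\C$ be a component and $M$ a finite-dimensional subspace. If $\dim M$ does not exceed the dimension of $\C$, then some element of $\C$ contains $M$. If it does not exceed the codimension, then some element is orthogonal to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The intersection of all vertices of a path has the same finite codimension in each of them, so the condition is necessary. If it holds, we join $X$ to $Y$ by a chain of adjacent subspaces, exchanging one basis vector modulo $X\cap Y$ at a time. Adjacent subspaces $X,Y$ have a common neighbour in $\Gamma^\perp(H)$: take $(X\cap Y)\oplus s$ for a ray $s\perp X+Y$, or $(X+Y)\ominus s$ for a ray $s\subset X\cap Y$. One of these rays exists, as $\dim H\ge3$.

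(2). Let $X\in\C$ have codimension $c$ in $X+M$. If $\dim M\le\dim X$, then $(X+M)\ominus M$ contains a $c$-dimensional subspace $N$. The subspace $(X+M)\ominus N$ contains $M$ and belongs to $\C$ by (1). The last assertion follows by orthocomplementation.
\end{proof}

Every neighbour of a vertex $Z$ can be written uniquely as
$$Z(a,b)=(Z\ominus a)\oplus b$$
with rays $a\subset Z$ and $b\subset Z^\perp$. We call $a,b$ its {\it coordinates}.

\begin{lemma}\label{link}
We have $Z(a,b)\sim Z(a',b')$ if and only if either $a=a'$ and $b\perp b'$, or $a\perp a'$ and $b=b'$. Any three mutually ortho-adjacent neighbours of $Z$ have one coordinate in common and differ pairwise in the other.
\end{lemma}

\begin{proof}
Sufficiency is clear. If the two neighbours are ortho-adjacent, then their projections and $P_Z$ commute, and they generate $P_a,P_{a'},P_b,P_{b'}$. So $a,a'$ are equal or orthogonal, and likewise $b,b'$. Since $P_{a'}-P_a+P_b-P_{b'}$ has rank $2$, exactly one equality holds. Among three such neighbours, two of the three pairs agree in the same coordinate, and then so does the third pair.
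\end{proof}

The triangle $\{Z,Z(a,b),Z(a',b')\}$ lies in a star and in no top if $a=a'$, and it lies in a top and in no star if $b=b'$. Accordingly, we call it a {\it star triangle} or a {\it top triangle}. The orthocomplementation interchanges these two {\it types}. Any two triangles in a clique with four vertices share a vertex, so by Lemma \ref{link} they have the same type.

\subsection{Frames}
An {\it $m$-frame} is a sequence of $m$ mutually orthogonal rays. A {\it rotation} changes two rays of a frame to two orthogonal rays with the same sum. A {\it replacement} changes one ray to a ray orthogonal to all $m$ rays of the frame.

\begin{lemma}\label{frames}
Let $m\ge2$. Any two $m$-frames in a Hilbert space $V$ are connected by a finite sequence of rotations and replacements. Rotations suffice if $\dim V=m$, and replacements suffice if $\dim V\ge m+2$.
\end{lemma}

\begin{proof}
Let $(p_i)$ and $(q_i)$ be the frames, and suppose that $\dim V=m$. Then $q_1$ is spanned by a vector $x_1+\dots+x_m$ with $x_i\in p_i$. For $j=2,\dots,m$, rotate the first and the $j$-th rays so that the first contains $x_1+\dots+x_j$. The first ray becomes $q_1$, and we continue in $q_1^\perp$.

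In general, extend both frames to maximal frames of one finite-dimensional subspace, and connect the extensions by rotations. We only need to imitate a rotation of a ray $p$ of the $m$-frame with an additional ray $r$, giving rays $p',r'$. To do so, replace another ray $q$ of the $m$-frame by $r$, rotate $p,r$ to $p',r'$, and replace $r'$ by $q$.

If $\dim V\ge m+2$, then a rotation is a product of four replacements: change the two rays to auxiliary rays orthogonal to the frame and to each other, and then change these to the required rays.
\end{proof}

\subsection{A consequence of Gleason's theorem}
We use two classical results.
\begin{enumerate}
\item[(G)] If $\dim M=3$ and $w:\G_1(M)\to[0,1]$ has sum $1$ on every $3$-frame, then $w(q)=\tr(\rho P_q)$ for a positive operator $\rho$ on $M$ of trace $1$ (Gleason \cite{Gleason}).
\item[(W)] If $H,K$ are both real or both complex and $\psi:\G_1(H)\to\G_1(K)$ satisfies $\tr(P_{\psi(p)}P_{\psi(q)})=\tr(P_pP_q)$ for all $p,q$, then $\psi$ is induced by a linear or conjugate-linear isometry (the non-bijective Wigner theorem; see \cite{Geher,Ratz}).
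\end{enumerate}
The next lemma is essentially known \cite[Theorem 2]{PV}; see also \cite{SemrlWig}. We prove it in the form that we need.

\begin{lemma}\label{gleason}
Let $H,K$ be both real or both complex, and let $\dim H\ge3$. Suppose that $\psi:\G_1(H)\to\G_1(K)$ sends orthogonal rays to orthogonal rays, and that for $p\perp q$ the subspace $\psi(p)\oplus\psi(q)$ depends only on $p\oplus q$. Then $\psi$ is induced by a linear or conjugate-linear isometry.
\end{lemma}

\begin{proof}
Let $p$ be a ray in a $3$-dimensional subspace $M$. By Lemma \ref{frames}, the subspace $\psi(q_1)\oplus\psi(q_2)\oplus\psi(q_3)$ is the same for all $3$-frames $(q_i)$ of $M$. In particular, it contains $\psi(p)$. So (G) applies to $w(q)=\tr(P_{\psi(p)}P_{\psi(q)})$, and $w(p)=1$ forces $\rho=P_p$. Any two rays lie in some $M$, and (W) finishes the proof.
\end{proof}

\section{Images of triangles and proof of Theorem \ref{main}}

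Let $\C$ and $f$ be as in Theorem \ref{main}. The classes of standard and of degenerate maps are invariant under composition with the orthocomplementations of $H$ and $K$. Since $\dim H\ge5$, we may therefore assume that the codimension of $\C$ is at least $3$.

Let $\C_{-i}$, $i=1,2$, be the set of closed subspaces having codimension $i$ in some element of $\C$. By Lemma \ref{conn}, it is a component of $\Gamma^\perp(H)$, and every closed subspace containing one of its elements with codimension $i$ belongs to $\C$. The star triangles and the top triangles of $\C$ are, respectively,
\begin{align*}
\Sigma(A;p,q,r)&=\{A\oplus p,\ A\oplus q,\ A\oplus r\},& A&\in\C_{-1},\\
T(B;p,q,r)&=\{B\oplus p\oplus q,\ B\oplus p\oplus r,\ B\oplus q\oplus r\},& B&\in\C_{-2},
\end{align*}
where $(p,q,r)$ is a frame in $A^\perp$ or $B^\perp$. Note that $\dim A^\perp\ge4$ and $\dim B^\perp\ge5$. By the {\it colour} of a triangle we mean the type of its image under $f$.

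\begin{lemma}\label{tops}
All top triangles of $\C$ have the same colour.
\end{lemma}

\begin{proof}
Let $B\in\C_{-2}$ and let $(p,p',q_1,q_2,q_3)$ be a frame in $B^\perp$. Put $X=B\oplus p\oplus p'$ and $Z=f(X)$, and write
$$f(X(p,q_i))=Z(a_i,b_i),\qquad f(X(p',q_i))=Z(a_i',b_i'),\qquad i=1,2,3.$$
Both of these triples are triangles. The triangle
$$T_i=T(B;p,p',q_i)=\{X,X(p,q_i),X(p',q_i)\}$$
has star colour if $a_i=a_i'$ and top colour if $b_i=b_i'$, and exactly one of these equalities holds.

We claim that $T_1,T_2,T_3$ have the same colour. Two of them do. As the argument is symmetric in the indices and in the two coordinates, suppose that $a_1=a_1'$ and $a_2=a_2'$. If $a_1=a_2$, then Lemma \ref{link} gives $a_3=a_1=a_1'=a_3'$. If $a_1\ne a_2$, it gives $b_3=b_1\ne b_1'=b_3'$, and again $a_3=a_3'$. This proves the claim.

Every $4$-frame in $B^\perp$ extends to a $5$-frame. So the colour of $T(B;p,p',q)$ is invariant under replacements in the frame $(p,p',q)$. By Lemma \ref{frames}, it depends only on $B$.

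Now let $B=D\oplus s$ and $B'=D\oplus s'$ be ortho-adjacent elements of $\C_{-2}$. Choose orthogonal rays $p,p'$ in $(B+B')^\perp$. Adding to $D$ any three of the rays $s,s',p,p'$, we obtain a clique with four vertices which contains $T(B;s',p,p')$ and $T(B';s,p,p')$. Its image is a clique with four vertices, so these triangles have the same colour. Since $\C_{-2}$ is connected, the lemma follows.
\end{proof}

After composing $f$ with the orthocomplementation of $K$ if necessary, we assume that {\it $f$ sends top triangles to top triangles}.

\begin{lemma}\label{stars}
All star triangles of $\C$ have the same colour.
\end{lemma}

\begin{proof}
Given $\Sigma=\Sigma(A;p,q,r)$, choose any ray $s\subset A$ and put
$$X=A\oplus p,\qquad Y=(A\ominus s)\oplus q\oplus r.$$
We show that the pair $X,Y$ determines the colour of $\Sigma$. Let $Z=f(A\oplus q)$. Since $\{A\oplus q,A\oplus r,Y\}$ is a top triangle, we have
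$$f(A\oplus r)=Z(a,b),\qquad f(Y)=Z(a',b),\qquad a\perp a'.$$
If $\Sigma$ has top colour, then $f(X)=Z(a'',b)$ for some $a''$, and $P_{f(X)}-P_{f(Y)}$ has rank at most $2$. If $\Sigma$ has star colour, then $f(X)=Z(a,b')$ with $b'\perp b$, and this rank is $4$.

A rotation of $q,r$ changes neither $X$ nor $Y$. As $\Sigma$ is symmetric in $p,q,r$, its colour is invariant under all rotations of the frame. It is also invariant under a replacement, because the old and the new triangle lie in a clique with four vertices. By Lemma \ref{frames}, the colour depends only on $A$.

Finally, let $A'=(A\ominus s)\oplus p$ be any neighbour of $A$, and choose orthogonal rays $q,r$ in $(A\oplus p)^\perp$. The triangles $\Sigma(A;p,q,r)$ and $\Sigma(A';s,q,r)$, with the rays $s\subset A$ and $p\subset A'$, give the same pair $X,Y$. Hence they have the same colour. It remains to recall that $\C_{-1}$ is connected.
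\end{proof}

\begin{lemma}\label{deg}
If $f$ sends star triangles to top triangles, then $f$ is degenerate.
\end{lemma}

\begin{proof}
Assign to every edge $\{X,Y\}$ of $\C$ the subspace $f(X)+f(Y)$. All triangles have top colour, so the three edges of any triangle receive the same subspace. By Lemma \ref{frames}, the $2$-frames of $A^\perp$ are connected by replacements for every $A\in\C_{-1}$. Hence all edges in the star of $A$ receive one subspace $\beta(A)$. If $A\sim A'$ and $q$ is a ray orthogonal to both, then the triangle
\begin{equation}\label{triangle}
\{A+A',\ A\oplus q,\ A'\oplus q\}
\end{equation}
has an edge in each of the two stars. So $\beta(A)=\beta(A')$. Thus $\beta$ is constant, and every $f(X)$ is a hyperplane in its value.
\end{proof}

\begin{lemma}\label{std}
If $f$ sends star triangles to star triangles, then $f$ is standard.
\end{lemma}

\begin{proof}
Let $A\in\C_{-1}$. The subspace $f(X)\cap f(Y)$ is the same for the three edges $\{X,Y\}$ of a star triangle. As in the previous proof, it takes a single value $g(A)$ on all edges in the star of $A$. Therefore
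$$f(A\oplus q)=g(A)\oplus\psi_A(q),$$
where $\psi_A:\G_1(A^\perp)\to\G_1(K)$ preserves orthogonality.

We show that $\psi_A(q)$ does not depend on $A$. Let $A\sim A'$ be orthogonal to $q$, and put $Z=f(A+A')$. Since \eqref{triangle} is a top triangle,
$$f(A\oplus q)=Z(a,b),\qquad f(A'\oplus q)=Z(a',b)$$
for some rays $a,a',b$. Then $g(A)=Z\ominus a$ and $g(A')=Z\ominus a'$, whence $\psi_A(q)=b=\psi_{A'}(q)$. The set of elements of $\C_{-1}$ orthogonal to $q$ is non-empty by Lemma \ref{conn}(2), and it is connected by Lemma \ref{conn}(1) applied to $q^\perp$. So all $\psi_A$ are restrictions of one map $\psi:\G_1(H)\to\G_1(K)$. Any two rays lie in some $A^\perp$, and hence $\psi$ preserves orthogonality. For every $X\in\C$ and every neighbour $X(p,q)$ we have
\begin{equation}\label{step}
P_{f(X(p,q))}-P_{f(X)}=P_{\psi(q)}-P_{\psi(p)}.
\end{equation}

Let $M\in\G_2(H)$. Choose $X\in\C$ orthogonal to $M$ and orthogonal rays $p_1,p_2\subset X$, and put $Y=(X\ominus(p_1\oplus p_2))\oplus M$. For any decomposition $M=q_1\oplus q_2$, two applications of \eqref{step} give
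$$P_{\psi(q_1)}+P_{\psi(q_2)}=P_{f(Y)}-P_{f(X)}+P_{\psi(p_1)}+P_{\psi(p_2)}.$$
The right side does not depend on the decomposition. By Lemma \ref{gleason}, $\psi$ is induced by a linear or conjugate-linear isometry $U$.

If $q$ is a ray in $X\in\C$, then $U(q)=\psi_{X\ominus q}(q)\subset f(X)$. So $U(X)\subset f(X)$. By \eqref{step}, the projection $P_{f(X)}-P_{U(X)}$ does not change along an edge. Thus $S=f(X)\ominus U(X)$ is independent of $X$. Every ray lies in an element of $\C$, so $S\perp U(H)$.
\end{proof}

Lemmas \ref{tops}--\ref{std} prove Theorem \ref{main}.

\begin{rem}
The same proof gives Theorem \ref{main} for real Hilbert spaces, with $U$ linear. The next two sections do use complex scalars.
\end{rem}

\section{Degenerate homomorphisms and proof of Corollary \ref{cor}}

\begin{prop}\label{rank}
Let $n=\dim H$ be finite and $2\le k\le n-2$. If $\Gamma^\perp_k(H)$ has an orthogonal representation in a complex Hilbert space $L$, then $\dim L\ge\max\{k,n-k\}+2$.
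\end{prop}

\begin{proof}
By orthocomplementation, we may assume that $k\le n-k$. Restrict the representation to the subspaces containing a fixed $B\in\G_{k-2}(H)$. We get an orthogonal representation $v$ of $\Gamma_2^\perp(V)$, where $V=B^\perp$ has dimension $N=n-k+2\ge4$. This graph has cliques with $N-1$ vertices, so we only have to exclude $\dim L=N-1$.

Suppose that $\dim L=N-1$ and fix a ray $p\subset V$. The map $q\mapsto v(p\oplus q)$ sends maximal frames of $p^\perp$ to maximal frames of $L$. The sum of the images of two rays in such a frame is determined by the other rays. Hence Lemma \ref{gleason} applies, and this map is induced by a unitary or anti-unitary operator $p^\perp\to L$. In particular,
$$\|P_{v(X)}-P_{v(Y)}\|=\|P_X-P_Y\|\quad\text{whenever }X\cap Y\ne0.$$
It follows that $v$ is continuous. Indeed, let $X_j\to X$ and let $x,y$ be a basis of $X$. For large $j$, the vectors $x$ and $P_{X_j}y$ span a $2$-dimensional subspace $Y_j$ meeting both $X$ and $X_j$ non-trivially, and $Y_j\to X$. So $v(X_j)\to v(X)$.

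Let $c$ be a non-zero class of degree $2$ in the real cohomology of $\G_1(L)=\mathbb{CP}^{N-2}$. Since $v$ maps a star homeomorphically onto $\G_1(L)$, we have $v^*c\ne0$. The Grassmannian $\G_2(V)$ is a compact K\"ahler manifold of complex dimension $2(N-2)$ with second Betti number $1$. Thus $v^*c$ is a non-zero multiple of the K\"ahler class, and $(v^*c)^{2(N-2)}\ne0$. But $c^{2(N-2)}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1). The image contains two subspaces whose projections differ by an operator of rank $4$, so the map is standard. By Lemma \ref{conn}(2), every ray of $K$ is orthogonal to an element of the image and is contained in an element of the image. Hence $S=0$ and $U(H)=K$.

(2). For a standard endomorphism, comparison of dimensions leaves only the form $X\mapsto U(X)$. The image cannot lie in a top, since $\Gamma^\perp_k(H)$ has infinite cliques and its tops do not.

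(3). A degenerate map would give an orthogonal representation in dimension $m+1$ or $n'-m+1$, contrary to Proposition \ref{rank}.
\end{proof}

\begin{rem}
Let $\xi$ be the least dimension of an orthogonal representation of $\Gamma^\perp_k(\mathbb C^n)$, where $n\ge5$ and $2\le k\le n-2$. By Theorem \ref{main}, a non-standard homomorphism to $\Gamma^\perp_m(\mathbb C^{n'})$, $0<m<n'$, exists if and only if $\max\{m,n'-m\}\ge\xi-1$. Proposition \ref{rank} and Example \ref{plucker} give $\max\{k,n-k\}+2\le\xi\le\binom nk$. We do not determine $\xi$.
\end{rem}

\section{The Klein correspondence and proof of Theorem \ref{four}}

Let $H$ have an orthonormal basis $e_1,\dots,e_4$, and put $\omega=e_1\wedge\dots\wedge e_4$. The Hodge operator on $\Lambda^2H$, defined by $x\wedge *y=\langle x,y\rangle\omega$, is an anti-unitary involution. Its fixed vectors form a $6$-dimensional real Euclidean space $E$ with $\Lambda^2H=E+iE$. It commutes with ${\rm SU}(H)$ and sends $e_1\wedge e_2$ to $e_3\wedge e_4$, so $*\Lambda^2X=\Lambda^2(X^\perp)$ for every $X\in\G_2(H)$. Put
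$$\pi(X)=E\cap\bigl(\Lambda^2X+\Lambda^2(X^\perp)\bigr).$$
Two-dimensional real subspaces of $E$ will be called {\it planes}. The following is a metric form of the classical Klein correspondence.

\begin{lemma}\label{klein}
The map $\pi$ is a surjection of $\G_2(H)$ onto $\G_2(E)$ with fibres $\{X,X^\perp\}$, and $X\sim Y$ if and only if $\pi(X)\perp\pi(Y)$. For every orthogonal operator $O$ on $E$ there is a unitary or anti-unitary operator $U$ on $H$ such that $O(\pi(X))=\pi(U(X))$ for all $X$.
\end{lemma}

\begin{proof}
For $x=u+iv$ with $u,v\in E$ we have
$$x\wedge x=\langle x,*x\rangle\omega=\bigl(\|u\|^2-\|v\|^2+2i\langle u,v\rangle\bigr)\omega .$$
So a non-zero $x$ spans some $\Lambda^2X$ precisely when $u,v$ are orthogonal and of equal length, and then they span $\pi(X)$. The complex span of such $u,v$ contains exactly two rays of decomposable vectors, those of $u\pm iv$. This proves the first assertion.

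Let $x,y$ span $\Lambda^2X,\Lambda^2Y$. Then $\pi(X)\perp\pi(Y)$ means that $\langle x,*y\rangle=0$ and $\langle x,y\rangle=0$. The first equality says that $x\wedge y=0$, i.e. $X=p\oplus q$ and $Y=p\oplus r$ for some rays $p,q,r$. The second then says that $q\perp r$.

The action of ${\rm SU}(H)$ on $E$ is the well-known covering ${\rm SU}(4)\to{\rm SO}(6)$, which is surjective. The conjugation of coordinates in the basis $(e_i)$ induces a map of $\Lambda^2H$ commuting with $*$. For $x=e_1\wedge e_j$, $j=2,3,4$, this map fixes $x+*x$ and changes the sign of $i(x-*x)$. These six vectors form a basis of $E$, so its determinant on $E$ is $-1$. Hence we obtain all orthogonal operators.
\end{proof}

For bijections preserving orthogonality in both directions, results of the next kind go back to Gy\H{o}ry \cite{Gyory} and \v{S}emrl \cite{Semrl}.

\begin{lemma}\label{planes}
Every map $F:\G_2(E)\to\G_2(E)$ sending orthogonal planes to orthogonal planes is induced by an orthogonal operator.
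\end{lemma}

\begin{proof}
For orthogonal rays $p,q\subset E$ put $\mu(p,q)=P_{F(p\oplus q)}$. Every $6$-frame satisfies
\begin{equation}\label{sum}
\mu(p_1,p_2)+\mu(p_3,p_4)+\mu(p_5,p_6)={\rm Id}.
\end{equation}
Hence $\mu(p,r)+\mu(q,s)=\mu(p,s)+\mu(q,r)$ for every $4$-frame $(p,q,r,s)$. It follows that the self-adjoint operator
$$\nu(p)=\tfrac12\bigl(\mu(p,q)+\mu(p,r)-\mu(q,r)\bigr)$$
is invariant under replacements in the $2$-frame $(q,r)$ of $p^\perp$. By Lemma \ref{frames}, it depends only on $p$. Also, $\tr\nu(p)=1$, and $\nu(p)+\nu(q)=\mu(p,q)$ for $p\perp q$.

If $p\perp p'$, we can compute $\nu(p)$ and $\nu(p')$ from two $3$-frames orthogonal to each other. This gives $\nu(p)\nu(p')=0$. By \eqref{sum}, we have $\sum_i\nu(p_i)={\rm Id}$ for every $6$-frame, and multiplication by $\nu(p_1)$ shows that $\nu(p_1)$ is idempotent. Thus $\nu(p)=P_{\psi(p)}$ for a ray $\psi(p)$, and $F(p\oplus q)=\psi(p)\oplus\psi(q)$. Now apply Lemma \ref{gleason}.
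\end{proof}

\begin{proof}[Proof of Theorem \ref{four}(1)]
Every map of the stated form is an endomorphism by Lemma \ref{klein}. Conversely, let $f$ be an endomorphism. Given $X$, choose $Y,Z$ with $E=\pi(X)\oplus\pi(Y)\oplus\pi(Z)$. Both $\pi(f(X))$ and $\pi(f(X^\perp))$ equal the orthogonal complement of $\pi(f(Y))\oplus\pi(f(Z))$. So $F(\pi(X))=\pi(f(X))$ defines a transformation of $\G_2(E)$, which preserves orthogonality. By Lemmas \ref{planes} and \ref{klein}, there is a unitary or anti-unitary $U$ with $\pi(f(X))=\pi(U(X))$ for all $X$. This means that $f(X)$ is $U(X)$ or $U(X)^\perp$.
\end{proof}

For the second statement we need one more property of planes.

\begin{lemma}\label{two}
Let $h=(\alpha,\beta)$ be a pair of functions on $\G_2(E)$ such that the values of $h$ on any two orthogonal planes agree in exactly one coordinate. Then $\alpha$ or $\beta$ is constant.
\end{lemma}

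\begin{proof}
For a $6$-frame $(p_i)$, the values of $h$ on $p_1\oplus p_2$, $p_3\oplus p_4$, $p_5\oplus p_6$ have one coordinate in common and differ pairwise in the other. Suppose that some rotation changes which coordinate is common. After renumbering, it takes $p_4,p_6$ to $p_4',p_6'$, and we may assume that $h(p_1\oplus p_2)=(a_0,b_0)$ and
\begin{align*}
h(p_3\oplus p_4)&=(a_0,b_1),& h(p_5\oplus p_6)&=(a_0,b_2),\\
h(p_3\oplus p_4')&=(a_1,b_0),& h(p_5\oplus p_6')&=(a_2,b_0),
\end{align*}
where the $a_i$ are distinct and the $b_i$ are distinct. The plane $p_1\oplus p_5$ is orthogonal to both planes in the left column, so its value is $(a_0,b_0)$ or $(a_1,b_1)$. The plane $p_2\oplus p_3$ is orthogonal to both planes in the right column, so its value is $(a_0,b_0)$ or $(a_2,b_2)$. These two values agree in both coordinates or in neither. This is impossible, since $p_1\oplus p_5\perp p_2\oplus p_3$.

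By Lemma \ref{frames}, the same coordinate is common for all frames, and hence for all orthogonal pairs of planes. The orthogonality graph on $\G_2(E)$ is connected by Lemmas \ref{conn} and \ref{klein}, so this coordinate is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}(2)]
Put
$$\alpha(X)=f(X)\cap f(X^\perp),\qquad\beta(X)=f(X)+f(X^\perp),\qquad d(X)=\dim(\beta(X)\ominus\alpha(X)).$$
These are functions of $\pi(X)$. Let $X\sim Y$, and choose $Z$ with $E=\pi(X)\oplus\pi(Y)\oplus\pi(Z)$. The subspaces $X,Y,Z$ and their orthogonal complements form an octahedron in $\Gamma^\perp_2(H)$, and $f$ is injective on it. We colour its faces by the types of their images.

The images of $X,Y,X^\perp,Y^\perp$ form a $4$-cycle of neighbours of $W=f(Z)$. Along each edge exactly one coordinate changes, and no coordinate can change exactly once around the cycle. If each coordinate changed on two consecutive edges, then two opposite vertices would coincide. So the four faces at $Z$ have either alternating colours or a single colour. The same alternative holds at every vertex of the octahedron, since the two ends of an edge both lie on the two faces through this edge.

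If the colours alternate, the cycle is $W(a,b),W(a',b),W(a',b'),W(a,b')$ with $a\perp a'$ and $b\perp b'$. Then
$$\alpha(X)=\alpha(Y)=W\ominus(a\oplus a'),\qquad\beta(X)=\beta(Y)=W\oplus b\oplus b',$$
and $d(X)=d(Y)=4$.

If all faces have star colour, the image of the octahedron lies in the star of some $A$. Then $\alpha(X)=\alpha(Y)=A$ and $d(X)=d(Y)=2$. Moreover, $\beta(X)\ne\beta(Y)$, because $\beta(X)\ominus A$ and $\beta(Y)\ominus A$ are orthogonal. Dually, if all faces have top colour, then $\beta(X)=\beta(Y)$, $\alpha(X)\ne\alpha(Y)$ and $d(X)=d(Y)=2$.

In all cases $d(X)=d(Y)$, so $d$ is constant. If $d=2$, then $\alpha$ or $\beta$ is constant by Lemma \ref{two}, and $f$ is degenerate. If $d=4$, then $\alpha$ and $\beta$ have constant values $S$ and $S\oplus K'$ with $\dim K'=4$. In this case $X\mapsto f(X)\ominus S$ is a homomorphism $\Gamma_2^\perp(H)\to\Gamma_2^\perp(K')$. We identify $K'$ with $H$ by a unitary operator and apply (1).
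\end{proof}

\begin{thebibliography}{99}

\bibitem{Chow} W.L. Chow, {\it On the geometry of algebraic homogeneous spaces}, Ann. of Math. 50 (1949), 32--67.

\bibitem{Geher} G.P. Geh\'er, {\it An elementary proof for the non-bijective version of Wigner's theorem}, Phys. Lett. A 378 (2014), 2054--2057.

\bibitem{Gleason} A.M. Gleason, {\it Measures on the closed subspaces of a Hilbert space}, J. Math. Mech. 6 (1957), 885--893.

\bibitem{Gyory} M. Gy\H{o}ry, {\it Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving orthogonality}, Publ. Math. Debrecen 65 (2004), 233--242.

\bibitem{H} H. Havlicek, {\it On Pl\"ucker transformations of generalized elliptic spaces}, Rend. Mat. Appl. (7) 15 (1995), 39--56.

\bibitem{PPZ} M. Pankov, K. Petelczyc, M. \.Zynel, {\it Automorphisms and some geodesic properties of ortho-Grassmann graphs}, Electron. J. Combin. 28 (2021), P4.49.

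\bibitem{PT} M. Pankov, A. Tyc, {\it Chow's theorem for Hilbert Grassmannians as a Wigner-type theorem}, arXiv:2302.01077.

\bibitem{PV} M. Pankov, T. Vetterlein, {\it A geometric approach to Wigner-type theorems}, Bull. London Math. Soc. 53 (2021), 1653--1662.

\bibitem{PZ} K. Pra\.zmowski, M. \.Zynel, {\it Orthogonality of subspaces in metric-projective geometry}, Adv. Geom. 11 (2011), 103--116.

\bibitem{Ratz} J. R\"atz, {\it On Wigner's theorem: remarks, complements, comments, and corollaries}, Aequationes Math. 52 (1996), 1--9.

\bibitem{Semrl} P. \v{S}emrl, {\it Orthogonality preserving transformations on the set of $n$-dimensional subspaces of a Hilbert space}, Illinois J. Math. 48 (2004), 567--573.

\bibitem{SemrlWig} P. \v{S}emrl, {\it Wigner symmetries and Gleason's theorem}, J. Phys. A 54 (2021), 315301.

\bibitem{Uhlhorn} U. Uhlhorn, {\it Representation of symmetry transformations in quantum mechanics}, Ark. Fysik 23 (1963), 307--340.

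\end{thebibliography}

\end{document}
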